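# A short proof that the radial spanning tree is straight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baccelli and Bordenave proved that the radial spanning tree of a planar Poisson point process is straight, and deduced a description of its semi-infinite paths. We give a short, self-contained proof, with the same exponent, in every dimension $d\ge2$.

Earlier proofs follow the region that a path has found to be empty and show that it often becomes thin. We need no such analysis. A thin chain of points leads the path out of that region, and such a chain is much more likely than a large hole.

The same construction gives the law of large numbers along paths and the shape theorem.

## 1. Introduction

In the radial spanning tree (RST), each point of a Poisson process is joined to the nearest point that is closer to the origin. Baccelli and Bordenave [1] introduced this tree and described its semi-infinite paths. Their description, Theorem 2.1 below, is the starting point of later work such as [2]. It follows from *straightness* in the sense of Howard and Newman [7].

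The difficulty is that a path has memory. Each step reveals an empty lens, which constrains the later steps, so the regenerative theory of [3] does not apply directly. We know of two proofs of straightness.

- The proof in [1] is planar. It treats a path of the directed spanning forest (DSF) as a Harris chain of point patterns, controls the lenses through a $GI/GI/\infty$ queue, and then bounds the radial path by directed ones.
- Garcia-Sanchez [6] works with the radial path itself, in all dimensions, adapting methods developed for the DSF in [4, 5]. He first shows that the radial width of the union of the lenses returns below a fixed level, with exponential tails. He then builds a symmetrization decomposition on these returns, bounds its fluctuations, and applies concentration inequalities.

Our proof replaces the study of the lenses by a comparison of two probabilities. An edge longer than $\ell$ requires a hole, of probability $e^{-c\ell^d}$. If no edge so far is longer than $\ell$, then a chain of $\ell+1$ points pointing at the origin erases the memory of the path. Whatever the lenses look like, this chain has probability at least $e^{-C\ell\log\ell}$. With $\ell\approx(\log n)^{2/3}$, the first $n$ steps are very unlikely to meet a hole and very likely to meet a chain. Thus the path restarts after a time with finite moments of all orders. Symmetry and a moment recursion then bound its deviation.

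Several ingredients are due to others. The description of the unexplored region, the use of renewal times and the DSF limit come from [1]. Renewals produced by a favourable local configuration are used in [4, 5]. Exploiting the symmetry of the radial path at such times is the strategy of [6], and an unexplored ball on the radius ahead of the path appears in [6, Lemma 3.2]. The passage from deviations to semi-infinite paths is that of [7, Lemma 2.7 and Proposition 2.8]. Our contribution is the chain argument, Lemma 4.2 and Proposition 4.3. We prove everything we use, apart from textbook facts.

Section 2 states the results and Section 3 contains two elementary lemmas. The proof of the main theorem ends in Section 4. Section 5 derives the law of large numbers and the shape theorem.

## 2. The radial spanning tree

### 2.1. Definition

Let $d\ge2$ and let $N$ be a Poisson point process of intensity $1$ on $\mathbb R^d$. Other intensities follow by scaling. Write $O$ for the origin and $B(x,r)$ for the open Euclidean ball.

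For $x\ne O$, let $\mathcal A(x)$ be the point of $(N\cup\{O\})\cap B(O,|x|)$ nearest to $x$, and put $\mathcal A(O)=O$. Ties are broken lexicographically; almost surely (a.s.) there are none when $x$ is deterministic or belongs to $N$. The RST has vertex set $N\cup\{O\}$ and an edge from each $X\in N$ to $\mathcal A(X)$. We call $X$ a *child* of $\mathcal A(X)$, and define descendants accordingly.

### 2.2. Notation

The path from $x$ is $X_n=\mathcal A^n(x)$, $n\ge0$, and its law is $\mathbb P_x$. We set
$$r_n=|X_{n+1}-X_n|,\qquad \mathcal F_n=\sigma(X_0,\dots,X_n),\qquad u(x)=x/|x|,$$
$$H(x)=\min\{n:X_n=O\},\qquad \Delta(x)=\max_n\operatorname{dist}(X_n,\mathbb Rx).$$
The volume of a Borel set $B$ is $|B|$. Positive constants $c,C$ may change from line to line. They may depend on $d$ and on fixed parameters such as $q,\varepsilon,g$, but never on $x$, $n$ or $\ell$.

We use the Mecke formula [8, Chapter 4]: for measurable $h\ge0$,
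$$\mathbb E\sum_{x_1,\dots,x_n\in N\text{ distinct}}h\big(x_1,\dots,x_n,N\setminus\{x_1,\dots,x_n\}\big)=\int\mathbb E\,h(x_1,\dots,x_n,N)\,dx_1\cdots dx_n .$$
The path from $x$ does not depend on whether $x\in N$. So if a property of this path has probability $O(|x|^{-d-1})$, the number of points of $N$ having it has finite mean.

### 2.3. Summary of results

**2.3.1. Topology.** A semi-infinite path is a sequence of vertices $(O=V_0,V_1,\dots)$ in which $V_{n+1}$ is a child of $V_n$. Its *direction* is $\lim u(V_n)$, when this limit exists. For $d=2$, the main theorem is Theorem 2.1 of [1].

**Theorem 2.1.** *Almost surely:*

1. *each semi-infinite path has a direction;*
2. *each point of the unit sphere $\mathbb S^{d-1}$ is the direction of some semi-infinite path;*
3. *the directions shared by two or more semi-infinite paths are dense in $\mathbb S^{d-1}$.*

We obtain it from the following quantitative statement, which contains Corollary 5.2 and Theorem 5.4 of [1].

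**Theorem 2.2.** *For every $\varepsilon>0$ and every integer $n$,*
$$\mathbb P\big(\Delta(x)\ge|x|^{1/2+\varepsilon}\big)=O(|x|^{-n}).\tag{1}$$
*Almost surely, all but finitely many vertices $X$ satisfy $\Delta(X)<|X|^{1/2+\varepsilon}$ and have all their descendants within angle $|X|^{-1/2+\varepsilon}$ of $X$.*

**2.3.2. Geometry.** The next two results are Theorems 2.5 and 2.2 of [1]. Here $d=2$ and $e_1=(1,0)$. Let $U_k=X_k-X_{k+1}$, and for $k<H(x)$ let $\tilde U_k$ be the image of $U_k$ under the rotation taking $u(X_k)$ to $e_1$. A function $g:\mathbb R^2\to\mathbb R$ has *polynomial growth* if it is measurable and $|g(U)|\le C(1+|U|^\alpha)$ for some $\alpha>0$.

**Theorem 2.3.** *There are a constant $p>0$ and a probability measure $\mu$ on $\mathbb R^2$ such that, for each $g$ of polynomial growth, a.s. as $|x|\to\infty$,*
$$\frac{H(x)}{|x|}\to\frac1p,\qquad \frac1{H(x)}\sum_{k<H(x)}g(\tilde U_k)\to\mu(g).$$
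*If $g$ is continuous and $x=te_1$ with $t\to\infty$, one may replace $\tilde U_k$ by $U_k$.*

**Theorem 2.4.** *Let $\mathcal T(k)$ be the set of vertices $X$ with $H(X)\le k$. Almost surely, for every $\varepsilon>0$ and all large $k$,*
$$N\cap B(O,(1-\varepsilon)kp)\subset\mathcal T(k)\subset B(O,(1+\varepsilon)kp).$$
*Moreover $\#\mathcal T(k)/k^2\to\pi p^2$ a.s. and in $L^1$.*

## 3. Local properties

### 3.1. Long edges

**Lemma 3.1.** *For $x\in\mathbb R^d$, $n\ge1$ and $\ell>0$,*
$$\mathbb P\big(|y-\mathcal A(y)|>\ell\text{ for some }y\in B(x,n\ell)\big)\le Cn^de^{-c\ell^d}.$$

*Proof.* If $|y-\mathcal A(y)|>\ell$, then $|y|>\ell$. The ball of radius $\ell/2$ centred at $y-\frac\ell2u(y)$ lies in $B(y,\ell)\cap B(O,|y|)$, so it contains no point of $N$. This ball contains a cube of a fixed grid of mesh $\ell/(3\sqrt d)$. At most $Cn^d$ cubes can arise in this way, and each is empty with probability $e^{-c\ell^d}$. $\square$

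If one of the first $n$ edges of the path from $x$ is longer than $\ell$, the first such edge starts in $B(x,n\ell)$. Hence
$$\mathbb P_x\Big(\max_{k<n}r_k>\ell\Big)\le Cn^de^{-c\ell^d}.\tag{2}$$
Taking $x=O$ and $\ell=\log n$ in the lemma, Borel–Cantelli shows that a.s.
$$|y-\mathcal A(y)|\le2\log|y|\quad\text{for all }y\in\mathbb R^d\text{ with }|y|\text{ large}.\tag{3}$$
In particular, each vertex has finitely many children.

### 3.2. The unexplored region

The path after time $n$ is determined by $X_n$ and $N\cap B(O,|X_n|)$.

**Lemma 3.2.** *Given $\mathcal F_n$, on $\{X_n\ne O\}$, the set $N\cap B(O,|X_n|)$ is a Poisson process of intensity $1$ on*
$$D_n=B(O,|X_n|)\setminus\bigcup_{k<n}B(X_k,r_k).$$

*Proof.* Put $x_0=x$ and $L=\bigcup_{k<n}\big(B(x_k,|x_{k+1}-x_k|)\cap B(O,|x_k|)\big)$. Call $(x_1,\dots,x_n)$ admissible if $|x_0|>\dots>|x_n|>0$ and $L$ contains none of $O,x_1,\dots,x_n$. Points $x_1,\dots,x_n$ of $N$ are the first $n$ steps of the path exactly when they are admissible and the rest of $N$ avoids $L$. By the Mecke formula, for measurable $f,F\ge0$,
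$$\mathbb E\big[f(X_1,\dots,X_n)\,F\big(N\cap B(O,|X_n|)\big);\,X_n\ne O\big]=\int_{\text{admissible}}f\;e^{-|L|}\;\mathbb EF\big(N\cap B(O,|x_n|)\setminus L\big)\,dx_1\cdots dx_n .$$
This is the assertion. $\square$

## 4. The radial path

### 4.1. Renewal times

Let $\tau$ be the first $n\ge1$ such that either $X_n=O$ or
$$r_n\ge3,\qquad r_{n-1}\le\tfrac32,\qquad |X_n|\le|X_k|-r_k\ \text{ for all }k\le n-2.\tag{4}$$
For $|y|\ge3$ put $\mathbb P_y^*=\mathbb P_y(\,\cdot\mid r_0\ge3)$, and put $\mathbb P_O^*=\mathbb P_O$. Since $\mathbb P_y(r_0\ge3)\ge e^{-|B(O,3)|}$, we have $\mathbb P_y^*\le C\,\mathbb P_y$.

**Lemma 4.1.** *Under $\mathbb P_x$ or $\mathbb P_x^*$, given $(\tau,X_0,\dots,X_\tau)$, the path $(X_{\tau+k})_{k\ge0}$ has law $\mathbb P^*_{X_\tau}$. Under $\mathbb P_x^*$ with $|x|\ge3$, we have $|X_\tau|\le|x|-3$.*

*Proof.* The first claim is trivial when $X_\tau=O$. The event $\{\tau=n,\,X_n\ne O\}$ is the intersection of $\{r_n\ge3\}$ with an event of $\mathcal F_n$ on which the last two conditions of (4) hold. These conditions imply that $B(X_k,r_k)$ misses $B(O,|X_n|)$ for $k\le n-2$, and that $B(X_{n-1},r_{n-1})\subset B(X_n,3)$. So $D_n$ contains $B(O,|X_n|)\setminus B(X_n,3)$.

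The event $\{r_n\ge3\}$ says that $|X_n|\ge3$ and that $N$ avoids $B(O,|X_n|)\cap B(X_n,3)$. By Lemma 3.2, after this further conditioning, $N\cap B(O,|X_n|)$ is a Poisson process on $B(O,|X_n|)\setminus B(X_n,3)$. The path from $X_n$ then has law $\mathbb P^*_{X_n}$. The same holds under $\mathbb P_x^*$, because $\{r_0\ge3\}\in\mathcal F_n$.

For the second claim, suppose that $r_0\ge3$ and $X_\tau\ne O$. Then $\tau\ge2$, and we use (4) with $k=0$. $\square$

The next lemma is the key step.

**Lemma 4.2.** *Let $\ell\ge2$ be an integer. On the event that $|X_n|\ge2\ell^2$ and $r_k\le\ell$ for all $k<n$,*
$$\mathbb P_x(\tau\le n+\ell+1\mid\mathcal F_n)\ge e^{-C\ell\log\ell}.$$

*Proof.* Put $y=X_n$, $m=\ell+1$ and $\eta=1/(10\ell)$. For $0\le j\le m$ let $z_j=y-j\,u(y)$ and $b_j=B(z_j,\eta)$.

*Step I: the balls $b_1,\dots,b_m$ lie in $D_n$.* They clearly lie in $B(O,|y|)$. Let $k<n$, $1\le j\le m$ and $t=j/|y|\in(0,1)$. We have $|X_k|\ge|y|$. We also have $|X_k-y|\ge r_k$, since $y$ was a candidate for $\mathcal A(X_k)$. As $z_j=(1-t)y$,
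$$\begin{aligned}|X_k-z_j|^2&=(1-t)|X_k-y|^2+t|X_k|^2-t(1-t)|y|^2\\&\ge(1-t)r_k^2+j^2\ \ge\ r_k^2-\tfrac j2+j^2\ \ge\ r_k^2+\tfrac12\ \ge\ (r_k+\eta)^2.\end{aligned}$$
So $b_j$ misses $B(X_k,r_k)$.

*Step II: the chain.* Consider the event that each of $b_1,\dots,b_m$ contains exactly one point of $N$, and that $N$ has no other point in
$$B(O,|y|)\cap\bigcup_{j=0}^mB(z_j,4).$$
This set has volume at most $Cm$. By Step I and Lemma 3.2, the event has conditional probability at least $(c\eta^d)^me^{-Cm}\ge e^{-C\ell\log\ell}$.

*Step III: the path follows the chain.* On this event, let $Q_j$ be the point in $b_j$, and put $Q_0=y$. Recall that $\eta\le1/20$. The vertices closer to the origin than $Q_j$ are of three kinds:

- $Q_{j+1}$, if $j<m$, at distance at most $1.1$ from $Q_j$;
- the $Q_i$ with $i\ge j+2$, at distance at least $1.9$;
- all the others, including $O$, at distance greater than $3$.

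Hence $X_{n+j}=Q_j$ for $j\le m$, with $r_{n+j}\le1.1$ for $j<m$ and $r_{n+m}\ge3$. Finally, $|X_k|-r_k\ge|y|-\ell$ for every $k\le n+m-2$. For $k<n$ this follows from the hypothesis. For $k=n+j$ the left side is at least $|y|-(\ell-1)-\eta-1.1$, which is not quite enough for that bound but still exceeds $|y|-\ell-1+\eta$. In both cases
$$|X_k|-r_k\ge|y|-m+\eta\ge|Q_m|,$$
which is all that is needed. So (4) holds at time $n+m$. $\square$

We measure the block $(X_0,\dots,X_\tau)$ by its *size* $W=\tau+\sum_{k<\tau}r_k$.

**Proposition 4.3.** *For every $q\ge1$, the moments $\mathbb E_xW^q$ and $\mathbb E_x^*W^q$ are bounded uniformly in $x$.*

*Proof.* It suffices to consider $\mathbb P_x$. Fix $\ell\ge2$. The events
$$E_n=\{\tau\ge n,\ |X_n|\ge2\ell^2,\ r_k\le\ell\text{ for all }k<n\}\in\mathcal F_n$$
decrease with $n$. Lemma 4.2 gives $\mathbb P_x(E_{n+\ell+2})\le(1-e^{-C\ell\log\ell})\,\mathbb P_x(E_n)$.

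Suppose that $\tau>2n$. Then either $E_n$ holds, or $r_k>\ell$ for some $k<n$, or $B(O,2\ell^2)$ contains the distinct points $X_{n+1},\dots,X_{2n}$ of $N$. Using (2) for the second case and the exponential Markov inequality for the third,
$$\mathbb P_x(\tau>2n)\le\exp\Big(-\Big\lfloor\frac n{\ell+2}\Big\rfloor e^{-C\ell\log\ell}\Big)+Cn^de^{-c\ell^d}+e^{C\ell^{2d}-n}.$$
Take $\ell=\lceil(\log n)^{2/3}\rceil$. Then $\ell\log\ell=o(\log n)$ and $\ell^d\ge(\log n)^{4/3}$, so all three terms decay faster than any power of $n$.

If $W>n+n^2$, then $\tau>n$ or $\max_{k<n}r_k>n$. Another use of (2) finishes the proof. $\square$

We now iterate. Start from $x\ne O$, put $\tau_0=0$, and let $\tau_{j+1}-\tau_j$ be the time $\tau$ of the path $(X_{\tau_j+k})_{k\ge0}$. Let $W_j$ be the size of this block, and set
$$Y_j=X_{\tau_j},\qquad\mathcal G_j=\sigma(\tau_1,\dots,\tau_j,X_0,\dots,X_{\tau_j}).$$
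By Lemma 4.1, for $j\ge1$ the path from $Y_j$ has conditional law $\mathbb P^*_{Y_j}$ given $\mathcal G_j$. Therefore:

- every moment of $W_j$ is bounded uniformly in $j$ and $x$;
- $|Y_{j+1}|\le|Y_j|-3$ whenever $j\ge1$ and $Y_j\ne O$;
- consequently $Y_J=O$ for $J=\lceil|x|\rceil$.

### 4.2. Maximal deviation

We need a standard moment bound for martingales, in a form that also allows a drift towards zero.

**Lemma 4.4.** *Let $q\ge1$ be an integer and let $(S_j)$ be a real process adapted to $(\mathcal G_j)$. Suppose that*
$$S_0=0,\qquad|\mathbb E(S_{j+1}\mid\mathcal G_j)|\le|S_j|,\qquad\mathbb E|S_{j+1}-S_j|^{2q}\le M.$$
*Then $\mathbb ES_j^{2q}\le Cj^q$, where $C$ depends only on $q$ and $M$.*

*Proof.* Write $S_{j+1}=a+\xi$ with $a=\mathbb E(S_{j+1}\mid\mathcal G_j)$, so that $\mathbb E\xi^{2q}\le4^qM$. The binomial formula gives
$$(a+\xi)^{2q}\le a^{2q}+2q\,a^{2q-1}\xi+C(a^{2q-2}\xi^2+\xi^{2q}).$$
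The term linear in $\xi$ has mean zero. By Hölder's inequality, $m_j=\mathbb ES_j^{2q}$ satisfies $m_{j+1}\le m_j+C(m_j^{1-1/q}+1)$. With this constant $C\ge1$, induction gives $m_j\le(2Cj)^q$. $\square$

*Proof of Theorem 2.2.* We may assume that $\varepsilon<1/2$.

*Step I: deviation.* The reflection in the line $\mathbb Ry$ preserves $\mathbb P_y$, $\mathbb P_y^*$ and $\tau$. Hence
$$\mathbb E(Y_{j+1}\mid\mathcal G_j)=\lambda_jY_j$$
for a scalar $\lambda_j$. Since $|Y_{j+1}|\le|Y_j|$, we can take $|\lambda_j|\le1$. Thus Lemma 4.4 applies to $S_j=\langle Y_j,v\rangle$ for every unit vector $v\perp x$.

Each point of the path is within $W_j$ of some $Y_j$ with $j<J$. Letting $v$ run over an orthonormal basis of $x^\perp$, we get, for $|x|\ge1$,
$$\mathbb E\,\Delta(x)^{2q}\le C\sum_{j<J}\Big(\mathbb EW_j^{2q}+\sum_v\mathbb E\langle Y_j,v\rangle^{2q}\Big)\le C|x|^{q+1}.$$
Markov's inequality bounds the probability in (1) by $C|x|^{1-2q\varepsilon}$. As $q$ is arbitrary, (1) follows.

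*Step II: straightness.* By (1), the Mecke formula and (3), there is a.s. a finite $R$ such that every vertex $Z$ with $|Z|\ge R$ satisfies
$$\Delta(Z)<|Z|^{1/2+\varepsilon},\qquad|Z-\mathcal A(Z)|\le|Z|/4,\qquad6|Z|^{-1/2+\varepsilon}\le1/2.$$
We claim that if $Z'$ is on the path from $Z$ and $|Z'|\ge\max(R,|Z|/4)$, then
$$|u(Z)-u(Z')|\le6|Z|^{-1/2+\varepsilon}.\tag{5}$$
Indeed, for each vertex $V$ between $Z$ and $Z'$, the point $u(V)$ is within $4|Z|^{-1/2+\varepsilon}$ of the line $\mathbb RZ$. It is therefore within $6|Z|^{-1/2+\varepsilon}$ of $u(Z)$ or of $-u(Z)$. One step changes $u(V)$ by at most $2|V-\mathcal A(V)|/|V|\le1/2$, so the path cannot pass from the first case to the second.

Now let $|X|\ge R$ and let $Z\ne X$ be a descendant of $X$. Choose $m\ge1$ with $2^{m-1}|X|<|Z|\le2^m|X|$. A step from a vertex of modulus at least $R$ divides the modulus by less than $2$. So the path contains vertices $Z=Z_m,\dots,Z_0=X$ with $2^{i-1}|X|<|Z_i|\le2^i|X|$. Summing (5),
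$$|u(Z)-u(X)|\le6\sum_{i\ge1}(2^{i-1}|X|)^{-1/2+\varepsilon}\le C|X|^{-1/2+\varepsilon}.$$
Applying this with $\varepsilon/2$ in place of $\varepsilon$ absorbs the constant. $\square$

### 4.3. Semi-infinite paths

*Proof of Theorem 2.1.* We follow Howard and Newman [7]. Along a semi-infinite path, $|V_n|\to\infty$. By Theorem 2.2, the sequence $u(V_n)$ is Cauchy, which proves the first assertion.

For a vertex $V$, let $K(V)$ be the closed set of limit points of $u(Z)$ as $Z\to\infty$ among the descendants of $V$. It has three properties.

- $K(O)=\mathbb S^{d-1}$, by (3).
- $K(V)$ is the union of the sets $K(V')$ over the children $V'$ of $V$, because there are finitely many children.
- For large $|V|$, the set $K(V)$ lies within angle $|V|^{-1/4}$ of $u(V)$, by Theorem 2.2.

If $v\in K(V)$, we can choose successive children whose sets $K$ contain $v$. This produces a semi-infinite path through $V$ with direction $v$. Taking $V=O$ proves the second assertion.

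Suppose that some open spherical cap $I$ contains no direction shared by two paths. For each $n$, the finitely many closed sets $K(V)$ with $H(V)=n$ cover $I$, and by the previous paragraph they are disjoint on $I$. Since $I$ is connected, one of them contains $I$. But $\min\{|V|:H(V)=n\}\to\infty$, so their diameters tend to $0$ uniformly. This contradiction proves the third assertion. $\square$

## 5. Law of large numbers and shape theorem

In this section $d=2$.

### 5.1. Identification of the limit

For $\rho\ge3$, define a finite measure $\nu_\rho$ on $\mathbb R^2$ and a number $a_\rho$ by
$$\nu_\rho(g)=\mathbb E_x^*\sum_{k<\tau}g(\tilde U_k),\qquad a_\rho=\mathbb E_x^*\big(|x|-|X_\tau|\big),\qquad|x|=\rho.$$
By isotropy, they depend only on $\rho$.

**Lemma 5.1.** *There are a measure $\nu$ with finite moments and $1\le\nu(1)<\infty$, and a number $a\in[3,\infty)$, such that $a_\rho\to a$ and $\nu_\rho(g)\to\nu(g)$ as $\rho\to\infty$, for every $g$ of polynomial growth.*

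*Proof.* Take $x=\rho e_1$ and $N=x+N'$, with $N'$ a fixed Poisson process. Let $T_0=O$, and let $T_{k+1}$ be the point of $N'$ nearest to $T_k$ among those with smaller first coordinate. This is the DSF path from $O$.

For fixed $z,w$ we have $|\rho e_1+z|-|\rho e_1+w|\to\langle z-w,e_1\rangle$. Hence a.s., for each $k$, we have $X_k=x+T_k$ for all large $\rho$.

Define $\tau_\infty$ by (4) for the path $(T_k)$, with first coordinates in place of moduli. Almost surely none of these conditions holds with equality, so $\tau\to\tau_\infty$. Proposition 4.3 and Fatou's lemma show that $\tau_\infty$ is a.s. finite. Thus, for large $\rho$, the first block is a translate of $(T_0,\dots,T_{\tau_\infty})$. Moreover $\tilde U_k\to T_k-T_{k+1}$ and $\rho-|X_\tau|\to-\langle T_{\tau_\infty},e_1\rangle$. Put
$$\nu(g)=\mathbb E\Big(\sum_{k<\tau_\infty}g(T_k-T_{k+1})\ \Big|\ |T_1|\ge3\Big),\qquad a=-\mathbb E\big(\langle T_{\tau_\infty},e_1\rangle\ \big|\ |T_1|\ge3\big).$$
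Proposition 4.3 provides uniform integrability. This proves the lemma for continuous $g$; note that $a_\rho\ge3$ by Lemma 4.1.

To treat measurable $g$, let $B$ be an open set. Lemma 3.2 gives $\mathbb P_x(X_{k+1}\ne O,\ \tilde U_k\in B)\le|B|$. Also $\mathbb P_x(X_\tau=O)\le\mathbb E_xW/\rho$ and $\mathbb E_x(\tau-n)^+\le\mathbb E_xW^2/n$. Hence, for every $n\ge1$,
$$\nu_\rho(B)\le C\big(n|B|+1/n+1/\rho\big).$$
By weak convergence, $\nu(B)\le C(n|B|+1/n)$ as well.

By Lusin's theorem, a bounded measurable $g$ agrees with a continuous function having the same bound, outside an open set of arbitrarily small area. So $\nu_\rho(g)\to\nu(g)$ for bounded measurable $g$. The uniform moment bounds extend this to polynomial growth. $\square$

We set $p=a/\nu(1)$ and $\mu=\nu/\nu(1)$.

### 5.2. Averages along a path

Write $G_g(x)=\sum_{k<H(x)}g(\tilde U_k)$, so that $G_1=H$.

**Proposition 5.2.** *For $g$ of polynomial growth, $\varepsilon>0$ and every integer $n$,*
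$$\mathbb P\big(\big|G_g(x)-\mu(g)|x|/p\big|>\varepsilon|x|\big)=O(|x|^{-n}).$$

*Proof.* Put $\gamma=\mu(g)/p=\nu(g)/a$. Let $\Gamma_j$ be the contribution of the $j$th block to $G_g(x)$, minus $\gamma(|Y_j|-|Y_{j+1}|)$. Then
$$G_g(x)-\gamma|x|=\sum_{j<J}\Gamma_j,\qquad|\Gamma_j|\le CW_j^{\alpha+1}.$$
For $j\ge1$ we have $\mathbb E(\Gamma_j\mid\mathcal G_j)=\delta(|Y_j|)$, where $\delta(0)=0$ and $\delta(\rho)=\nu_\rho(g)-\gamma a_\rho$ for $\rho\ge3$. The function $\delta$ is bounded, and tends to $0$ at infinity by Lemma 5.1.

The nonzero moduli $|Y_j|$, $j\ge1$, are at least $3$ apart. So $\sum_{j<J}|\mathbb E(\Gamma_j\mid\mathcal G_j)|$ is bounded by a deterministic quantity that is $o(|x|)$. By Lemma 4.4, the martingale $\sum_{j<J}\big(\Gamma_j-\mathbb E(\Gamma_j\mid\mathcal G_j)\big)$ has $2q$th moment $O(|x|^q)$. Markov's inequality completes the proof. $\square$

*Proof of Theorem 2.3.* By Proposition 5.2 and the Mecke formula, $G_g(X)/|X|\to\mu(g)/p$ a.s. along the points of $N$. This extends to all $x$, by (3) and the identity $G_g(x)=g(\tilde U_0)+G_g(\mathcal A(x))$. Taking $g=1$, and then a quotient, gives the two limits.

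Let $g$ be continuous and let $\eta>0$. There is $\theta>0$ such that rotating $U$ through an angle at most $\theta$ changes $g(U)$ by at most $\eta h(U)$, where $h(U)=1+|U|^{\alpha+1}$.

By (3) and Theorem 2.2, there is a.s. a finite $R$ with the following property. For large $t$, all points of the path from $x=te_1$ outside $B(O,R)$ are within angle $\theta$ of $e_1$. The edges starting in $B(O,R)$ contribute a bounded amount, so
$$\Big|\sum_{k<H(x)}g(U_k)-G_g(x)\Big|\le\eta\,G_h(x)+O(1).$$
Divide by $H(x)$, let $t\to\infty$, and then let $\eta\to0$. $\square$

### 5.3. Shape theorem

*Proof of Theorem 2.4.* The inclusions follow from $H(X)/|X|\to1/p$, since bounded sets contain finitely many vertices. Together with the strong law for Poisson counts, they give the a.s. limit of $\#\mathcal T(k)/k^2$. Finally,
$$\#\mathcal T(k)\le1+\#\big(N\cap B(O,2pk)\big)+\#\{X\in N:H(X)\le|X|/(2p)\}.$$
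The last term does not depend on $k$, and it has finite mean by Proposition 5.2 and the Mecke formula. So $\#\mathcal T(k)/k^2$ is uniformly integrable and converges in $L^1$. $\square$

## 6. Extensions and limitations

For $g=1$, the arguments of Section 5 do not use the plane. The limit of $H(x)/|x|$ and the shape theorem therefore hold for all $d\ge2$, with $\#\mathcal T(k)/k^d\to|B(O,p)|$.

The chain argument gives tails that are smaller than every power, which is the strength of Corollary 5.2 of [1]. It does not give the stretched exponential bound on $\Delta(x)$ of [6, Theorem 2.2], or the exponential bound on $H(x)$ of [1, Theorem 5.9]. Neither bound is needed for Theorems 2.1–2.4.
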